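# Logarithmic-depth imaging of the scalar field vacuum from trapped-ion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motional ground state of an ion chain has been proposed as a source from which a quantum field vacuum can be "imaged" without deep circuits. For the axial modes and 50 lattice sites, the reported fidelity is 0.62. Working in the harmonic approximation and the long-chain limit, this paper shows both the limits of that proposal and how to overcome them. The axial modes alone do not suffice: at any fixed fidelity, a nearest-neighbor circuit, Gaussian or not, needs depth $L^{1-o(1)}$ to convert them into $L$ sites of the massless vacuum. Adding one transverse branch, tuned near the zigzag instability, removes the obstruction. An explicit Gaussian circuit of depth $O(\log(L/\varepsilon))$ then reaches fidelity $1-\varepsilon$, with one ion per site, no ancillas, and constants that remain uniform as the field mass vanishes.

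## I. Introduction

Preparing the vacuum is a leading cost in the quantum simulation of field theories [1]. A massless field is entangled at every length scale, and local gates must build these correlations one step at a time. A cooled ion chain already carries spatially distributed entanglement [2], which raises the possibility of obtaining the long-distance structure from the hardware.

Klco and Beck [3] found numerically that the local axial modes of such a chain resemble the lattice scalar vacuum. After single-mode squeezing, 50 central modes of a 150-ion chain reach fidelity 0.624. They left open the construction of a systematically improvable protocol. Later work has clarified how the entanglement of ions and fields can be characterized and accessed [4], but to my knowledge has not supplied this protocol.

Three other lines of work are relevant. Transverse phonons near the zigzag transition are known to have a scalar field as their long-wavelength theory [5–7], although this does not identify the two states at the lattice scale. Wavelet circuits prepare free-field vacua from product states [8,9], with error bounds on correlation functions, but their coarse layers couple sites a distance of order $L$ apart. Depth lower bounds are known for preparing critical states from product states [10] and for converting between states of one symmetry-broken phase [11]. Here the input is itself critical, and differs from the target only by a logarithm.

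Section II places the ion and field dispersions in a common form. Section III shows that the logarithm forces almost linear depth on any local use of the axial modes. Section IV combines axial and transverse modes to obtain an error exponentially small in the depth. All results are analytic.

## II. Local Axial and Transverse Motional Modes

Consider $N$ identical ions of mass $M$ and charge $e$ in a quadratic trap, in the harmonic approximation. Equilibrium positions $z_i$ are measured in units of the smallest spacing $a_0$, and frequencies in units of $(e^2/4\pi\epsilon_0Ma_0^3)^{1/2}$. Label the ions consecutively so that $z_1-z_0=1$. Numerical solutions place this pair at the trap center [12], though the proofs do not use that fact.

With $[\phi_i,\pi_j]=i\delta_{ij}$, each direction has Hamiltonian $\frac12(\pi^T\pi+\phi^T\mathsf K\phi)$, where

$$
\mathsf K_z=\eta+2\mathsf C_N,\qquad \mathsf K_x=\nu^2-\mathsf C_N,\qquad \psi^T\mathsf C_N\psi=\sum_{i<j}\frac{(\psi_i-\psi_j)^2}{|z_i-z_j|^3}. \tag{1}
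$$

The axial and transverse trap frequencies are $\sqrt\eta$ and $\nu$. Write $(Q,P)$ for the centered Gaussian state with position covariance $Q$, momentum covariance $P$, and no cross terms. It is physical when $Q\ge\frac14P^{-1}$. The ground state is $(\frac12\mathsf K^{-1/2},\frac12\mathsf K^{1/2})$.

The *long-chain limit* is $N\to\infty$ at fixed $\nu^2>\frac72\zeta(3)$, on a fixed window of ions. Appendix A shows that it is described by the familiar uniform-chain dispersions [13],

$$
\omega_z^2=4G,\qquad \omega_x^2=\nu^2-2G,\qquad G=\sum_{n\ge1}\frac{1-\cos nk}{n^3}. \tag{2}
$$

Translation-invariant matrices will be identified with their Fourier symbols. Set $v=\cos^2(k/2)$ and $y=1-v$. Inserting $n^{-3}=4\int_0^\infty\tau^2e^{-2n\tau}d\tau$ and summing over $n$ gives

$$
G(v)=(1-v)\int\frac{d\sigma}{1-\lambda v},\qquad \lambda=\operatorname{sech}^2\tau,\quad d\sigma=\frac{2\tau^2\,d\tau}{\sinh\tau\cosh\tau}. \tag{3}
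$$

Here $\int d\sigma=\frac74\zeta(3)\in(2.10,2.11)$ and $\int(1-\lambda)\,d\sigma=2\ln2$. Since $\tanh\tau\le\tau\le\sinh\tau$, the moment $\int\lambda^nd\sigma$ lies between $1/(n+1)$ and $1/n$. Therefore

$$
\ln(1/y)\le G/y\le\tfrac74\zeta(3)+\ln(1/y). \tag{4}
$$

The target is the infinite-volume vacuum of a lattice field $(\Phi_j,\Pi_j)$ with $\omega^2(p)=m^2+4\sin^2(p/2)$ and $0<m\le1$. As in Ref. [3], states are compared on $L$ consecutive sites using the fidelity $\mathcal F=\operatorname{tr}\sqrt{\sqrt{\rho_1}\rho_2\sqrt{\rho_1}}$.

A *depth-$R$ circuit* consists of $R$ layers of arbitrary channels on disjoint pairs of neighboring sites, after which one mode per site is retained. Local ancillas and shared classical randomness are allowed. Below, $C$ and $c$ denote positive absolute constants that may change between occurrences.

## III. Entanglement Resource of the Axial Modes

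By Eq. (4), $\omega_z\simeq|k|\sqrt{2\ln(1/|k|)}$ at small $k$. Each successive length scale thus contributes slightly less to the position variance than the one before, whereas the massless field receives equal contributions from all scales. Local processing cannot repair this deficit.

**Theorem 1.** *Let $L\ge3$, $m\le1/L$ and $1\le R\le L$. For any depth-$R$ circuits acting on the axial ground state,*

$$
\limsup_{N\to\infty}\mathcal F\le C(\ln L)^3\exp\left[-c\,\frac{\ln^2(L/R)}{\ln L}\right]. \tag{5}
$$

Any fixed positive fidelity therefore requires $R\ge L\,e^{-O(\sqrt{\ln L\ln\ln L})}$. The bound covers the squeezing protocol of Ref. [3]. It also covers preparation from a product state, since a circuit may discard its input.

The proof constructs a bounded observable, of the Einstein–Podolsky–Rosen type [14], that distinguishes the target from every possible output.

**Scales.** Increasing $R$ to $\lceil\sqrt L\rceil$ if necessary changes only $c$, so assume $R\ge\sqrt L$. For a small constant $c_0$, set

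$$
\ell=\ln L,\qquad u=\tfrac14\ln(L/R),\qquad g=\lceil e^{c_0u^2/\ell}\rceil .
$$

It suffices to show $\mathcal F\le C\ell^3g^{-1/4}$. One may thus assume that $L$ is large and $g\ge\ell^{12}$, which implies $u^2\gg\ell$. Define

$$
r_1=gR,\qquad d=\lceil e^uR\rceil,\qquad D=\lceil e^{2u}R\rceil,\qquad r_2=g^2D .
$$

Then $R\ll r_1\ll d\ll D\ll r_2$ and $3gr_2\le L$.

**The observable.** Take blocks $A=[0,R)$ and $B=A+d$. Let

$$
f(x)=\sum_{R<j\le D}j^{-2}(j-|x|)_+ ,
$$

whose mean on $A$ is $\bar f=2u+O(1)$. The operators

$$
X_A=\sqrt{\frac{\pi}{2u}}\,\frac1R\sum_{x\in A}\Phi_x,\qquad Y_A=\sqrt{\frac{2u}{\pi}}\,\frac1{\bar f}\sum_xf(x)\Pi_x
$$

obey $[X_A,Y_A]=i$. Let $X_B,Y_B$ be their translates by $d$. With $\chi(x)=|1-e^{i\theta x}|^2/\theta^2\le x^2$ and $0<\theta\le1$, define

$$
W=\chi(X_A-X_B)+\tfrac12\chi(Y_A)+\tfrac12\chi(Y_B),\qquad 0\le W\le8/\theta^2 . \tag{6}
$$

Place $g$ translates of $W$ in the region, spaced by $2r_2$, and let $\overline W$ be their average. Appendix C shows that in the target state

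$$
\langle\overline W\rangle\le1+C/u,\qquad \operatorname{Var}\overline W\le C/g. \tag{7}
$$

**The input state.** Appendix B constructs Gaussian states $\tau_r=(Q_r,P_r)$ with no correlations beyond distance $r$. Their position correlations are $\sum_{j\le r}q_j(j-|x|)_+$, with $q_j\ge0$, and their on-site variance is

$$
V(r)=\sum_{j\le r}jq_j=\frac1\pi\sqrt{\frac{\ln r}{2}}+V_0+O\big((\ln r)^{-1/2}\big). \tag{8}
$$

It also proves two approximations, each with trace-distance error at most $\delta_0=C\sqrt{\ell/g}$ for large $N$.

- **(a)** On the backward light cone of $\overline W$, the ion state may be replaced by a mixture of displaced copies of $\tau_{r_2}$.
- **(b)** On the backward light cones of $A$ and $B$, the state $\tau_{r_2}$ may be replaced by $\tau_{r_1}$ with its positions shifted by $w_0$ on the first cone and $w_d$ on the second. Here $w$ is a classical Gaussian field with covariance $Q_{r_2}-Q_{r_1}$.

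Make replacement (a), and condition on the displacement and on the circuit's shared randomness. The displacement is a product of on-site unitaries and can be absorbed into the circuit. The input is then $\tau_{r_2}$, and the $g$ translates of $W$ are independent.

**Correlation bound.** Put $t=V(d)-V(r_1)$ and $T=V(r_2)-V(d)$. The correlation coefficient $\varrho$ of $w_0$ and $w_d$ satisfies $0\le\varrho\le T/(t+T)$. Equation (8) and the concavity of the square root give

$$
t-T\ge c\,u^2\ell^{-3/2}-C\ell^{-1/2}\ln g,\qquad t+T\le Cu\,\ell^{-1/2}.
$$

For sufficiently small $c_0$, it follows that $1-\varrho\ge\frac12+\Delta$, where $\Delta=c_1u/\ell\le\frac14$ and $c_1>0$ is a constant.

Gebelein's inequality [15] states that functions of two jointly Gaussian variables with correlation $\varrho$ obey

$$
|\operatorname{Cov}(F_1,F_2)|\le|\varrho|\sqrt{\operatorname{Var}F_1\operatorname{Var}F_2}.
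$$

After replacement (b), the outcomes of $X_A$ and $X_B$ are conditionally independent, and depend only on $w_0$ and $w_d$, respectively. Apply the inequality to the conditional means of $e^{i\theta X_A}$ and $e^{i\theta X_B}$. Writing $\mathcal V(X)=(1-|\langle e^{i\theta X}\rangle|^2)/\theta^2$ and undoing replacement (b), one finds

$$
\langle\chi(X_A-X_B)\rangle\ge(\tfrac12+\Delta)\big[\mathcal V(X_A)+\mathcal V(X_B)\big]-C\delta_0/\theta^2. \tag{9}
$$

**Uncertainty bound.** For either block, let $U_1=e^{i\theta X}$ and $U_2=e^{i\theta Y}$. By Cauchy–Schwarz, both $\langle U_1U_2\rangle$ and $\langle U_2U_1\rangle$ lie within $\theta^2\sqrt{\mathcal V(X)\mathcal V(Y)}$ of $\langle U_1\rangle\langle U_2\rangle$. Since $U_1U_2=e^{-i\theta^2}U_2U_1$, this gives an uncertainty relation for unitaries (cf. Ref. [16]),

$$
\theta^2\sqrt{\mathcal V(X)\mathcal V(Y)}\ge\sin(\theta^2/2)\,|\langle U_1U_2\rangle| .
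$$

If $\mathcal V(X),\mathcal V(Y)\le2$, then $|\langle U_1U_2\rangle|\ge1-C\theta^2$, and the arithmetic–geometric mean inequality yields

$$
(\tfrac12+\Delta)\mathcal V(X)+\tfrac12\mathcal V(Y)\ge\tfrac12\sqrt{1+2\Delta}-C\theta^2 . \tag{10}
$$

Otherwise the left side exceeds 1, so Eq. (10) holds in all cases. Choose $\theta^2$ to be a small constant times $\Delta$. Because $\langle\chi(Y)\rangle\ge\mathcal V(Y)$ and $\delta_0\ll\Delta^2$, Eqs. (9) and (10) give $\langle W\rangle\ge1+\frac34\Delta$ for every translate.

**The test.** Measure whether $\overline W\le1+\Delta/2$. By Eq. (7) and Chebyshev's inequality, the target fails with probability at most $C\ell^2/g$. Each conditioned output has $\operatorname{Var}\overline W\le64/(\theta^4g)$, so it passes with probability at most $C\ell^4/g$. Averaging over the conditioning and undoing (a) adds at most $\delta_0$. Fidelity cannot decrease under measurement, hence

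$$
\mathcal F\le\sqrt{C\ell^4/g+\delta_0}+\sqrt{C\ell^2/g}\le C\ell^3g^{-1/4}. \qquad\blacksquare
$$

The theorem remains true if the circuit may also use transverse branches with a fixed gap, with constants depending on that gap (Appendix B). Shallow imaging therefore requires a transverse gap that closes as $L$ grows.

## IV. Applications

### A. Vacuum State Preparation

The Coulomb singularity lies at $k=0$ in every branch, and both branches are smooth near $k=\pi$. The on-site sign change $(\phi_j,\pi_j)\to(-1)^j(\phi_j,\pi_j)$ shifts the transverse momentum by $\pi$. Transverse zone-edge phonons can then supply the field near $p=0$, while axial zone-edge phonons supply it near $p=\pi$.

**Theorem 2.** *Let $0<m\le1$ and $\mu=m^2/4$, and tune the transverse trap to $\nu^2=2G(-\mu)$, with $G(v)$ given by Eq. (3). For each integer $K\ge2$, there is a nearest-neighbor Gaussian unitary circuit of depth $O(K)$ on the two branches such that, for every $L$,*

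$$
\lim_{N\to\infty}\mathcal F\ge(1+\varepsilon_K)^{-L},\qquad \varepsilon_K=27\left(\frac{27}{64}\right)^{K-2}. \tag{11}
$$

*The circuit uses no ancillas or measurements, and its gate strengths are bounded independently of $K$, $L$ and $m$.*

Depth $O(\log(L/\varepsilon))$ thus gives fidelity $1-\varepsilon$. The circuit first corrects the dispersion of each branch and then mixes the two.

**Dispersion ratios.** Let $\mathcal M$ be the class of functions $f(v)=\int_{[0,1]}d\rho(\lambda)/(1-\lambda v)$, with $\rho$ a finite, nonzero, positive measure. For each branch $b$, in terms of its own phonon variable $v$,

$$
\omega_b^2/\omega^2=f_1/f_2,\qquad f_1,f_2\in\mathcal M .
$$

Indeed, $\omega^2=4(\mu+v)$ for the shifted transverse branch and $\omega^2=4(\mu+y)$ for the axial branch. Equation (3) then gives

$$
\begin{aligned}
x:&\quad f_1=\frac12\int\frac{(1-\lambda)\,d\sigma}{(1+\lambda\mu)(1-\lambda v)},& f_2&=1,\\
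z:&\quad f_1=\int\frac{d\sigma}{1-\lambda v},& f_2&=1+\frac{\mu}{1-v}.
\end{aligned} \tag{12}
$$

The tuning of $\nu$ cancels the factor $\mu+v$ exactly, which makes the construction uniform in the mass. The transverse $f_1$ lies in $[0.55,1.06]$, and $2.1y\le G\le2.11$. Both branches therefore satisfy

$$
\max\{\omega\omega_b,\ 1/(\omega\omega_b)\}\le2/(vy). \tag{13}
$$

**Polynomial approximation.** Call a function *Pick* if it is analytic on $\mathbb C\setminus[1,\infty)$, real on $(-\infty,1)$, and has nonnegative imaginary part in the upper half-plane. Nevanlinna's representation [17] expresses any such function as a constant plus $v\int_{[0,1]}d\rho/(1-\lambda v)$, with $\rho\ge0$. Its Taylor coefficients of positive order are thus nonnegative and nonincreasing.

For $f\in\mathcal M$ and $s=f^{1/4}$, both $s$ and $-1/s$ are Pick. Also $1\le s(v)/s(0)\le\kappa$ on $[0,1)$, where $\kappa=y^{-1/4}$. Let $[\,\cdot\,]$ denote the Taylor polynomial of degree $K-1$. By monotonicity of the coefficients, each remainder is at most $v^{K-1}$ times the nonconstant part of the series. Hence

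$$
0\le1-[s]/s\le\delta,\qquad 0\le s[1/s]-1\le\delta,\qquad \delta=v^{K-1}(\kappa-1)\le\kappa v^K . \tag{14}
$$

**Correcting one branch.** The ideal operation multiplies positions by $s_1/s_2$ and momenta by its inverse, where $s_i=f_i^{1/4}$. Set $a=[s_1][1/s_2]$, $a'=[1/s_1][s_2]$ and $\beta=1-aa'$. Factoring a squeeze into shears, as in wavelet lifting [18], gives the exactly symplectic approximation

$$
S=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a'&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}a(1+\beta)&-\beta\\ \beta&a'\end{pmatrix}. \tag{15}
$$

Each shear consists of commuting quadratic gates between sites less than $2K$ apart. Divide the chain into blocks of $4K$ sites. An odd–even swap network [19] makes every pair in a block adjacent and restores the order within $8K$ layers. Repeating with the blocks shifted by $2K$ covers all pairs, so $S$ has depth $O(K)$. The gate strengths are Fourier coefficients of $a$ and $a'$. They are uniformly bounded because $0<a,a'\le Cy^{-1/4}$, which is integrable in $k$.

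The target annihilation operators are $c_p=(\sqrt\omega\,\Phi_p+i\Pi_p/\sqrt\omega)/\sqrt2$. With $\alpha=as_2/s_1$ and $\alpha'=a's_1/s_2$, their mean occupation in a corrected branch is

$$
n_b=\tfrac14(\alpha-\alpha'+\alpha\beta)^2+\tfrac14\beta^2\left(\sqrt{\omega\omega_b}-\frac1{\sqrt{\omega\omega_b}}\right)^2 .
$$

By Eq. (14), $\alpha$ and $\alpha'$ lie in $(0,\kappa]$ and within $\delta$ of 1. Since $\beta=1-\alpha\alpha'$, it follows that $|\beta|\le2\kappa\delta$ and $|\alpha-\alpha'+\alpha\beta|\le4\kappa^2\delta$. Equation (13) now gives

$$
n_b\le6\,v^{2K-1}/y^2. \tag{16}
$$

**Mixing the branches.** The error (16) is large only near $v=1$. At field momentum $p$, the branches have $v_x=\sin^2(p/2)$ and $v_z=1-v_x$, so they never fail together. Weight them with the Daubechies polynomial [20]

$$
h_K(v)=\sum_{j<K}\binom{2K-1}{j}v^j(1-v)^{2K-1-j},\qquad h_K(v)+h_K(1-v)=1 .
$$

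Fejér–Riesz factorization gives real polynomials $A_b$ of degree $2K-1$ in $e^{ip}$ with $|A_b|^2=h_K(v_b)$.

The row $(A_x,A_z)$ is realized by the standard filter-bank factorization [21]. Its unit norm makes its lowest and highest coefficient vectors orthogonal. A rotation therefore allows a factor $\Lambda=\operatorname{diag}(1,e^{ip})$ to be removed, lowering the degree. Iterating gives

$$
(A_x,A_z)=(1,0)\,\Lambda O_0\Lambda O_1\cdots\Lambda O_{2K-1},
$$

with constant orthogonal matrices $O_j$. Up to branch swaps and an overall phase, every second $\Lambda$ can be replaced by $\Lambda^{-1}$. Dropping the phase leaves $|A_b|$ unchanged, and each $\Lambda O\Lambda^{-1}$ is a layer of beam splitters between neighboring ions. The mixer thus has depth $2K$.

The mixer acts identically on positions and momenta, and its inputs are independent and centered. The retained output has

$$
n(p)=h_K(v_x)\,n_x+h_K(v_z)\,n_z . \tag{17}
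$$

For the branch with $v\ge\frac12$, one has $h_K\le4^{K-1}v^{K-1}y^K$. Its contribution is at most

$$
24\,v^4(4v^3y)^{K-2}\le24\,(27/64)^{K-2}.
$$

By Eq. (16), the other branch contributes at most $3\cdot4^{-(K-2)}$. Hence $n(p)\le\varepsilon_K$.

**Fidelity.** The field operators on $L$ sites involve only the target modes spanned by $\omega^{\pm1/2}e^{ipj}$, with $j$ in the region. There are $J\le2L$ such modes, and on them the target is the Fock vacuum. The output on these modes is a centered Gaussian state with total occupation at most $J\varepsilon_K$. If its covariance matrix is $\Sigma$, its vacuum probability is

$$
\det(\Sigma+\tfrac12)^{-1/2}\ge\left[\frac{\operatorname{tr}(\Sigma+\frac12)}{2J}\right]^{-J}\ge(1+\varepsilon_K)^{-2L}. \tag{18}
$$

Restricting to the $L$ sites cannot lower the fidelity, which gives Eq. (11) for the uniform chain.

Finally, $A_z$ vanishes at $p=0$, so axial positions enter the output only through differences. By Appendix A, the output covariance matrix in the quadratic trap converges to the uniform-chain one, and so does the fidelity. $\blacksquare$

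The same calculation applies without a limit to an equally spaced periodic chain with any even $N$. The fidelity with the full $N$-site periodic vacuum is then at least $(1+\varepsilon_K)^{-N/2}$.

### B. A Three-Layer Circuit

The constant in Eq. (11) is conservative, as the simplest circuit shows. Take $m\le10^{-2}$ and replace $S$ by a single-mode squeeze by $f_*^{1/4}$. Use $h_1=y$, which needs two layers of balanced beam splitters. In terms of the squeezed positions, with the transverse signs included,

$$
\Phi_j=\tfrac12\big(\phi^x_j+\phi^x_{j+1}+\phi^z_j-\phi^z_{j+1}\big),\qquad n_b=\sinh^2\left(\tfrac14\ln\frac{f_1}{f_2f_*}\right).
$$

For the transverse branch, convexity and Eq. (12) give $0\le\ln[f_1/f_1(0)]\le0.52v$. Choose $f_*=e^{0.13}f_1(0)$. Since $y(4v-1)^2\le1$, one obtains $yn_x\le0.00107$.

For the axial branch, put $\xi=-\ln y$. Equation (4) and a tangent-line bound at $\xi=2$ give

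$$
0\le\ln[f_1/f_1(0)]\le\ln(1+\xi/2.1)\le0.182+\xi/4.1 .
$$

Choose $f_*=e^{0.182}f_1(0)$. Both $\sinh^2(0.0455)$ and $\max_\xi e^{-\xi}\sinh^2(\xi/16.4)$ are below $0.00208$, and $f_2$ adds less than $\mu$ to $yn_z$.

Thus $n(p)<0.0032$. By Eq. (18), three layers give $\mathcal F>0.85$ on 50 sites in the long-chain limit. For a periodic chain of 50 ions they give $\mathcal F>0.92$.

### C. Temperature and Trap Tuning

Thermal occupations $\bar n_b(k)\le\bar n$ in the uniform chain replace $n_b$ by $n_b+\bar n_b(1+2n_b)$. The fidelity bound then holds with

$$
\varepsilon_K\ \to\ (1+2\bar n)\,\varepsilon_K+\sup_p\sum_bh_K(v_b)\,\bar n_b .
$$

The weight $h_K$ is exponentially small in $K$ at each $|k|<\pi/2$. Excitations of the center-of-mass and other long-wavelength modes are therefore filtered out.

The trap also need not be tuned to a mass as small as the $10^{-10}$ used in Ref. [3]. Prepare the vacuum $(Q_{m_0},P_{m_0})$ of a mass $m<m_0\le1/L$, and add random classical displacements with covariance $Q_m-Q_{m_0}\ge0$. The result is $(Q_m,P_{m_0})$. On $L$ sites,

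$$
\|P_{m_0}-P_m\|\le CLm_0^2\ln(1/m_0),\qquad \operatorname{tr}P_m^{-1}\le CL\ln L ,
$$

where the second bound follows as in Eq. (B3). By Eq. (B2), the added trace-distance error is at most $Cm_0L\ln(1/m_0)$. A gap of order $\varepsilon/[L\ln(L/\varepsilon)]$ thus serves for all smaller masses.

## V. Summary and Outlook

The resemblance between the axial modes and the massless field cannot be turned into a shallow preparation scheme, even with non-Gaussian gates. Adding one soft transverse branch reduces the required nearest-neighbor depth from $L^{1-o(1)}$ to $O(\log(L/\varepsilon))$. This supplies the systematically improvable protocol left open in Ref. [3], and proves an exponential saving in depth over product-state initialization.

Several limitations remain. For the quadratic trap, no rate of convergence in $N$ is established, so the fidelities above are not predictions for a 150-ion chain. The depth excludes the cost of cooling, and Theorem 1 does not constrain long-range gates or long-range feedforward. Finally, anharmonic terms become important sufficiently close to the zigzag point [6]. They limit the useful gap in a given device, and determining that limit is a natural next step.

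## Appendix A: The Long-Chain Limit

The equilibrium conditions are

$$
\eta z_i=\sum_{j\ne i}\frac{\operatorname{sgn}(i-j)}{(z_i-z_j)^2}.
$$

Each end ion feels a Coulomb force of at most $\pi^2/6$, and the chain has length at least $N-1$. Hence $\eta\le\pi^2/[3(N-1)]\to0$. Subtracting the equations for ions 1 and 0 gives

$$
\eta=\sum_{n\ge1}\left[\frac1{(z_n-z_0)^2}-\frac1{(z_{n+1}-z_1)^2}\right]+\sum_{n\ge1}\left[\frac1{(z_1-z_{1-n})^2}-\frac1{(z_0-z_{-n})^2}\right],
$$

where fractions involving absent ions are zero. Every bracket is nonnegative because $z_1-z_0$ is the smallest spacing, so every bracket tends to zero. By induction, for each fixed $n\in\mathbb Z$, ion $n$ exists for large $N$ and $z_n-z_0\to n$.

Extend $\mathsf C_N$ by zero to $\ell^2(\mathbb Z)$, and let $\mathsf C$ have symbol $2G$. Since $|z_i-z_j|\ge|i-j|$,

$$
0\le\mathsf C_N\le\mathsf C\le\tfrac72\zeta(3).
$$

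In particular, $\mathsf K_x$ is uniformly positive. The quadratic forms converge by dominated convergence. As $\mathsf C-\mathsf C_N$ is positive and bounded, $\mathsf C_N\to\mathsf C$ strongly, and the same holds for continuous functions of these operators. This proves convergence of the transverse covariances and the axial momentum covariance.

For a finitely supported $\psi$ with zero sum, summation by parts against the nearest-neighbor terms of $\mathsf C_N$ gives $\psi^T\mathsf K_z^{-1}\psi\le C_\psi$ for large $N$. The spectrum below $t$ then contributes at most $C_\psi\sqrt t$ to $\psi^T\mathsf K_z^{-1/2}\psi$. Covariances of axial position differences therefore converge as well.

Finally, suppose a trigonometric polynomial $Q'$ satisfies $Q'<1/(2\omega_z)$ almost everywhere. On a fixed window, monotone convergence and compactness give $\frac12(2\mathsf C+t)^{-1/2}>Q'$ for some $t>0$. Since $\mathsf K_z^{-1/2}\ge(\mathsf K_z+t)^{-1/2}$, strong convergence implies

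$$
\tfrac12\mathsf K_z^{-1/2}\ge Q'\quad\text{on the window, for large }N. \tag{A1}
$$

## Appendix B: Finite-Range Decomposition of the Axial State

The construction adapts the finite-range decomposition of classical Gaussian fields [22] so that it respects the uncertainty principle. Here $P=\sqrt G$, $Q=1/(4\sqrt G)$, and $r$ is a large integer.

**Positive expansions.** By Eq. (3), $G$, $y$ and $y/G$ all have argument in $(-\pi,0)$ for $v$ in the upper half-plane. Hence $-P$ and $-yQ=-\frac14\sqrt y\sqrt{y/G}$ are Pick. Both vanish as $v\to1$, so $P$ and $yQ$ are nonnegative combinations of the functions $1-v^n$. Each $v^n$ has nonnegative Fourier coefficients summing to one. Therefore

$$
P=\sum_{j\ge1}p_j\sin^2\frac{jk}2,\qquad Q=\sum_{j\ge1}q_jF_j,\qquad F_j=\frac{\sin^2(jk/2)}{y}=\sum_x(j-|x|)_+e^{ikx},
$$

with $p_j,q_j\ge0$. For $j\ge r$, the mean of $\sin^2(jk/2)$ over $0\le k\le2/r$ is at least $\frac14$. Averaging the expansions of $yQ$ and $P$ and using Eq. (4) gives

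$$
t_r:=\sum_{j>r}q_j\le\frac1{r\sqrt{2\ln r}},\qquad \sum_{j>r}p_j\le\frac{C\sqrt{\ln r}}r. \tag{B1}
$$

**The states $\tau_r$.** For a large constant $C_1$, define

$$
Q_r=\sum_{j\le r}q_jF_j,\qquad P_r=\gamma_r+\sum_{j\le r}p_j\sin^2\frac{jk}2,\qquad \gamma_r=\frac{C_1\sqrt{\ln r}}r .
$$

Then $P+\gamma_r/2\le P_r\le P+\gamma_r$. To show that $\tau_r$ is physical, it suffices to prove $1/(4Q_r)\le P+C\sqrt{\ln r}/r$.

For $\sqrt y\ge8/r$, Eq. (4) gives $G/y\le2\ln r$. Thus $yQ\ge2t_r$, so $Q_r\ge Q/2$ and

$$
\frac1{4Q_r}-P\le\frac{t_r}{2yQ^2}=\frac{8t_rG}y\le\frac{C\sqrt{\ln r}}r .
$$

Evaluating $Q_r\ge Q/2$ at $\sqrt y=8/r$ and using $F_j\le j^2$ also shows that $\sum_{j\le r}j^2q_j\ge cr/\sqrt{\ln r}$. For $\sqrt y<8/r$ and $j\le r/8$, one has $F_j\ge(2j/\pi)^2$. Hence $Q_r\ge cr/\sqrt{\ln r}$ there, as required.

**The variance.** Define

$$
\Gamma(r)=\frac1\pi\int_0^\pi(1-\cos kr)\,Q\,dk=V(r)+rt_r .
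$$

The range $k<1/r$ contributes $O((\ln r)^{-1/2})$. So does the cosine term on $k>1/r$, because $Q$ is decreasing. At small $k$, Eq. (4) gives

$$
Q=\frac{1+O(1/\ln(1/k))}{2k\sqrt{2\ln(1/k)}} .
$$

Integrating this yields Eq. (8).

**Continuity estimates.** A position shift $\zeta$ changes a state with momentum covariance $P_1$ by at most $(\zeta^TP_1\zeta)^{1/2}$ in trace distance, as is seen by purifying the state. The analogous bound holds for momentum shifts.

A state $(Q_1,P_1)$ is a mixture of displaced copies of $(\frac14P_1^{-1},P_1)$. Apply random momentum shifts with covariance $P_2-P_1\ge0$ to each copy. Convexity gives

$$
\operatorname{dist}\big((Q_1,P_1),(Q_1,P_2)\big)\le\tfrac12\sqrt{\|P_2-P_1\|\operatorname{tr}P_1^{-1}} . \tag{B2}
$$

If $\psi$ is supported on a set $U$ of diameter less than $3L$, Cauchy–Schwarz in momentum space gives, for $j\in U$,

$$
\psi_j^2=(\psi_j-\psi_{j+3L})^2\le8\,\Gamma(3L)\,\psi^TP\psi . \tag{B3}
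$$

Consequently $\operatorname{tr}(P|_U)^{-1}\le C|U|\sqrt\ell$.

**Proof of (a).** The light cone $U$ has at most $3gD$ sites. For large $N$, raise the ions' momentum covariance on $U$ to $P_{r_2}$. By Eq. (B2), this costs at most

$$
C\big(\gamma_{r_2}\,gD\sqrt\ell\big)^{1/2}\le C\sqrt{\ell/g}.
$$

By Eq. (A1), the position covariance dominates $Q_{r_2}$. The resulting state is therefore a mixture of displaced copies of $\tau_{r_2}$.

**Proof of (b).** The two cones contain $6R$ sites. Raising $P_{r_2}$ to $P_{r_1}$ on them again costs $C\sqrt{\ell/g}$. The result is $\tau_{r_1}$ displaced by the field $w$, which obeys $\mathbb E(w_i-w_j)^2\le2t_{r_1}|i-j|$.

Let $\zeta=w-w_0$ on the cone of $A$, and $\zeta=0$ elsewhere. By Eq. (B1),

$$
\mathbb E\,\zeta^TP\zeta=\frac14\sum_jp_j\sum_i\mathbb E(\zeta_{i+j}-\zeta_i)^2\le Ct_{r_1}R\sum_jp_j\min(j,R)\le\frac{C\ell}g .
$$

Also $\gamma_{r_1}\mathbb E\|\zeta\|^2\le C/g^2$. Replacing $w$ by $w_0$ on this cone thus costs $C\sqrt{\ell/g}$. The same holds for $B$.

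**Gapped transverse branches.** Their covariance symbols are functions of $G$ analytic on its range. Like those of $G$, their Fourier coefficients $c_j$ obey $\sum_j|j||c_j|<\infty$, by the weighted Wiener–Lévy theorem. Truncate both symbols at range $r$ and add a sufficiently large multiple of $1/r$. This increases each by $O(1/r)$ and changes the state on $U$ by $O(\sqrt{|U|/r})$. Such branches can therefore be given range $r_2$ in (a) and $r_1$ in (b), at an additional cost $O(g^{-1/2})$.

## Appendix C: Moments in the Scalar Vacuum

Let $\bar\Phi_A$ and $\bar\Phi_B$ be the block averages of $\Phi$. Using $\omega\ge2\sin(k/2)$ and $F_R/R^2\le\min\{1,\pi^2/(kR)^2\}$,

$$
\langle(\bar\Phi_A-\bar\Phi_B)^2\rangle=\frac1\pi\int_0^\pi\frac{1-\cos kd}{\omega}\,\frac{F_R}{R^2}\,dk\le\frac u\pi+C .
$$

Since $\sum_{j\ge1}j^{-2}\sin^2(jk/2)\le\pi|k|/4$, the profile $f$ of Section III has Fourier transform

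$$
0\le\hat f\le\min\{D,\ \pi|k|/(4y),\ 1/(Ry)\}.
$$

With $\omega\le|k|+m$ and $mD\le1$, splitting the integral at $1/D$ and $1/R$ gives

$$
\Big\langle\Big(\sum_xf(x)\Pi_x\Big)^2\Big\rangle=\frac1{2\pi}\int_0^\pi\omega\hat f^2\,dk\le\pi u+C .
$$

Each of $X_A-X_B$, $Y_A$ and $Y_B$ thus has variance at most $\frac12+C/u$. As $\chi(x)\le x^2$, this proves the first part of Eq. (7).

The second derivatives of $\omega$ and of $4y/\omega=\omega-m^2/\omega$ are bounded by $C(1+m^2/\omega^3)$, whose integral is bounded uniformly in $m$. Correlations of $\Pi$, and of nearest-neighbor differences of $\Phi$, are therefore at most $C/x^2$ at distance $x$. Distinct translates $Z,Z'$ of any one of the three variables have covariance $c_{ZZ'}=O(D^2/r_2^2)=O(g^{-4})$.

For commuting centered Gaussian variables of bounded variance,

$$
\operatorname{Cov}\big(\chi(Z),\chi(Z')\big)=\frac4{\theta^4}\,e^{-\theta^2(\langle Z^2\rangle+\langle Z'^2\rangle)/2}\big[\cosh(\theta^2c_{ZZ'})-1\big]\le Cc_{ZZ'}^2 .
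$$

Each of the three averaged terms in $\overline W$ thus has variance at most $C/g$. Standard deviations are subadditive, which proves the second part of Eq. (7).
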